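\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\def\vfi{\varphi}
\def\h{\hbar}
\def\bR{\mathbb R}
\def\bF{\mathbb F}
\def\A{{\cal A}}
\def\S{{\cal S}}
\def\Q{{\cal Q}}
\def\gA{\mathfrak A}
\def\gC{\mathfrak C}
\def\pt{\partial}

\begin{document}

\title{An Elementary Proof of Strict Deformation\\
Quantization in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\u antoiu and Purice showed that the twisted crossed products describing a
particle in a variable magnetic field form a strict deformation quantization.
We give a short, self-contained proof. One Cauchy--Schwarz estimate, uniform in
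$\h$, compares the $C^*$-norm of an observable with the $L^1$-norms of its
powers. The continuity of the norm in $\h$ follows at once, with no appeal to
$C^*$-bundles, covariant representations or amenability theorems.
\end{abstract}

\section*{Introduction}

This note is about the classical limit of a spinless particle moving in $\bR^N$
under a variable magnetic field. By the main theorem of M\u antoiu and Purice
\cite{MP}, this limit is a strict deformation quantization in the sense of
Rieffel \cite{Ri2}, \cite{La}. We prove that theorem again, under the same
hypotheses. One is given a space of observables carrying, for each
$\h\in[0,1]$, a product $\diamond^\h$ and a $C^*$-norm $\|\cdot\|_\h$. Three
things must be checked:

1. The space is stable under every product $\diamond^\h$.

2. To first order in $\h$, the product $\diamond^\h$ is determined by the
classical product and the magnetic Poisson bracket.

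3. The norm $\|\vfi\|_\h$ of a fixed observable is continuous in $\h$.

The first two are matters of calculus. The difficulty lies in the third, since
$\|\vfi\|_\h$ is a supremum over all representations of an algebra that changes
with $\h$. In \cite{MP} it is settled by quoting a theorem of Nilsen \cite{Ni}
(see also \cite{PR}) on twisted crossed products of $C^*$-bundles by amenable
groups. The usual scheme for results of this type goes back to \cite{Ri1} and
has three parts: full crossed product norms are upper semicontinuous, reduced
ones are lower semicontinuous, and amenability makes the two agree. The theorem
of \cite{MP} was later extended to general abelian coefficient algebras in
\cite{BLM}.

We replace that scheme by a single estimate. If $\vfi$ is self-adjoint and
compactly supported in the convolution variable, its $n$-th power $\vfi^n_\h$
for the product $\diamond^\h$ satisfies
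\begin{equation*}
\|\vfi\|_\h^{\,n}\ \le\ \|\vfi^n_\h\|_1\ \le\ C\,n^N\,\|\vfi\|_\h^{\,n-2},
\end{equation*}
where $C$ depends on neither $n$ nor $\h$. The middle term is an explicit
integral and is continuous in $\h$. Taking roots exhibits $\|\vfi\|_\h$ both as
an infimum and as a supremum of continuous functions.

For a single algebra, estimates of this kind are well known. The idea of
controlling $L^1$-norms of powers through the growth of the group is
Hulanicki's \cite{Hu1}, \cite{Hu2}. Flores \cite{Fl} has carried it over to Fell
bundles, and his strengthened Young inequality corresponds to our
Cauchy--Schwarz step. The work closest to ours in purpose is that of Stoiber
\cite{St}, who obtains continuous fields of twisted \'etale groupoid algebras
from the rapid decay property; the groupoids behind the present problem are not
\'etale. Our contribution is to notice that Hulanicki's estimate is uniform in
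$\h$, and that this alone proves point 3 for the universal norm, $\h=0$
included. For points 1 and 2 we differentiate under the integral sign, as in
\cite{MP} and \cite{BLM}, but we need to do so only once.

Sections 1, 2 and 3 present the axioms, the classical observables and the
quantum ones. The theorem is stated in Section 4, and its three analytic
conditions are verified in Sections 5, 6 and 7. We take only definitions from
the papers just cited. From operator algebra theory we use two textbook facts:
representations of a Banach $^*$-algebra are contractive, and $\|c^n\|=\|c\|^n$
for a self-adjoint element $c$ of a $C^*$-algebra.

Notation: $X:=\bR^N$ carries Lebesgue measure, $X^\star$ is its dual,
$\Xi:=X\times X^\star$ and $I:=[0,1]$. The self-adjoint part of a space
$\mathcal E$ with involution is written $\mathcal E_\bR$. Representations are
$^*$-representations on Hilbert spaces.

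\section{The axioms of strict quantization}

We use the same version of the axioms as \cite{MP}; it comes from \cite{La}.

\begin{Definition}\label{axioms}
Let $(\gA_0,\circ,\{\cdot,\cdot\})$ be a real Poisson algebra, dense in the
self-adjoint part of an abelian $C^*$-algebra $\gC^0$. For $\h\in I$ let
$\gC^\h$ be a $C^*$-algebra with norm $\|\cdot\|_\h$ and let
$\Q^\h:\gA_0\to\gC^\h_\bR$ be $\bR$-linear, $\Q^0$ being the inclusion. These
maps form a {\it strict quantization} if the following hold for all
$\vfi,\psi\in\gA_0$.

(a) {\it Rieffel's condition:} $\h\mapsto\|\Q^\h(\vfi)\|_\h$ is continuous on
$I$.

(b) {\it Von Neumann's condition:}
$$\lim_{\h\to0}\big\|\tfrac12\big(\Q^\h(\vfi)\Q^\h(\psi)+\Q^\h(\psi)\Q^\h(\vfi)\big)
-\Q^\h(\vfi\circ\psi)\big\|_\h=0.$$

(c) {\it Dirac's condition:}
$$\lim_{\h\to0}\big\|\tfrac1{i\h}\big(\Q^\h(\vfi)\Q^\h(\psi)-\Q^\h(\psi)\Q^\h(\vfi)\big)
-\Q^\h(\{\vfi,\psi\})\big\|_\h=0.$$

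(d) {\it Completeness:} every $\Q^\h$ has dense range in $\gC^\h_\bR$.

\noindent They form a {\it strict deformation quantization} if, in addition,

(e) every $\Q^\h$ is injective, and the complex span of its range is a
subalgebra of $\gC^\h$.
\end{Definition}

\section{The classical observables}

Fix a translation invariant $C^*$-algebra $\A$ of bounded, uniformly continuous
functions on $X$. (In \cite{MP} it is also separable and contains $C_0(X)$; we
shall not need this.) Let $\A^\infty$ consist of the smooth functions all of
whose derivatives, including that of order zero, lie in $\A$. Translations act
norm-continuously on $\A$, so mollification shows that $\A^\infty$ is dense in
$\A$. The magnetic field is a closed real $2$-form on $X$,
$$B_q(y,z)=\sum_{j,k}B_{jk}(q)\,y_jz_k,\qquad B_{jk}=-B_{kj}\in\A^\infty .$$

Let $\S:=\S(X;\A^\infty)$ be the space of smooth functions $\vfi(q;x)$ on
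$X\times X$ such that every derivative
$\pt_q^\alpha\pt_x^\beta\vfi(\cdot\,;x)$ lies in $\A$, with a norm decreasing
faster than any power of $|x|$. We abbreviate $\vfi(\cdot\,;x)$ to $\vfi(x)$,
and denote by $\S_c$ the subspace of those $\vfi$ that vanish for large $|x|$.
The space $\S(X^\star;\A^\infty)$ of functions $f(q,p)$ is defined in the same
way as $\S$. Finite sums of tensors $a\otimes g$, with $a\in\A^\infty$ and $g$ a
test function, show that $\S_c$ is dense in $L^1(X;\A)$ and that
$\S(X^\star;\A^\infty)$ is dense in $C_0(X^\star;\A)=\A\otimes C_0(X^\star)$.

Adding $B$ to the canonical symplectic form of $\Xi$ produces the Poisson
bracket
\begin{equation}\label{poisson}
\{f,g\}_B=\sum_j\big(\pt_{p_j}f\,\pt_{q_j}g-\pt_{q_j}f\,\pt_{p_j}g\big)
+\sum_{j,k}B_{jk}\,\pt_{p_j}f\,\pt_{p_k}g .
\end{equation}
The space $\S(X^\star;\A^\infty)_\bR$ is stable under this bracket and under
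pointwise products, so it is a Poisson algebra. The partial Fourier
transformation
$$(\bF f)(q;x):=(2\pi)^{-N}\int_{X^\star}dp\;e^{ix\cdot p}f(q,p)$$
maps $\S(X^\star;\A^\infty)$ bijectively onto $\S$. It turns $\pt_{p_j}$ into
multiplication by $-ix_j$, complex conjugation into
$\vfi^*(q;x):=\overline{\vfi(q;-x)}$, and the pointwise product into
convolution in $x$, denoted by $\diamond^0$. The bracket therefore becomes
\begin{multline}\label{bracket}
\{\vfi,\psi\}^B(q;x)=-i\int_Xdy\,\Big[\vfi(q;y)\;y\cdot\nabla_q\psi(q;z)
-z\cdot\nabla_q\vfi(q;y)\;\psi(q;z)\\
-iB_q(y,z)\,\vfi(q;y)\,\psi(q;z)\Big],\qquad z:=x-y .
\end{multline}

\noindent{\bf Remark.} The brackets (\ref{poisson}) and (\ref{bracket}) are both
those of \cite{MP}. For them to correspond, the exponent in $\bF$ must have the
sign chosen above, which is opposite to the one printed there. With the other
sign, everything below holds after the reflection $p\mapsto-p$, which changes
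the sign of the first sum in (\ref{poisson}).

\section{The quantum observables;\\ products and kernels}

Let $\Delta:=\{(s,t)\mid s,t\ge0,\ s+t\le1\}$. For $\h\in I$ and
$q,a,b,c\in X$ put
\begin{equation}\label{gamma}
\gamma^\h_q(a,b,c):=\exp\Big\{-i\h\int_\Delta ds\,dt\;
B_{q+\h[a+s(b-a)+t(c-a)]}(b-a,c-a)\Big\}.
\end{equation}
Thus $\gamma_q^0=1$. For $\h>0$ the exponent is $-i/\h$ times the flux of $B$
through the oriented triangle with vertices $q+\h a$, $q+\h b$, $q+\h c$. Hence
$\gamma^\h_q(a,b,c)$ has modulus one, equals $1$ when $a,b,c$ are collinear, and
is conjugated when two of them are exchanged. Since $dB=0$, Stokes' theorem on a
tetrahedron gives
\begin{equation}\label{stokes}
\gamma^\h_q(a,c,b)\,\gamma^\h_q(0,a,b)=\gamma^\h_q(0,a,c)\,\gamma^\h_q(0,c,b).
\end{equation}

The space $L^1(X;\A)$, with norm $\|\vfi\|_1:=\int_Xdx\,\|\vfi(x)\|_\A$, is a
Banach $^*$-algebra for the involution $\vfi\mapsto\vfi^*$ and the product
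\begin{multline}\label{product}
(\vfi\diamond^\h\psi)(q;x):=\int_Xdy\;\vfi\big(q-\tfrac\h2(x-y);y\big)\,
\psi\big(q+\tfrac\h2y;x-y\big)\\
\times\gamma^\h_q\big(-\tfrac x2,\,y-\tfrac x2,\,\tfrac x2\big).
\end{multline}
(The bound $\|\vfi\diamond^\h\psi\|_1\le\|\vfi\|_1\|\psi\|_1$ is immediate, and
the algebraic identities can be read off from Lemma \ref{kernels} below.) The
twisted crossed product $\gC^\h$ is the completion of this algebra for
\begin{equation}\label{norm}
\|\vfi\|_\h:=\sup\big\{\|\pi(\vfi)\|\ \big|\ \pi\text{ a representation of }
(L^1(X;\A),\diamond^\h)\big\}\ \le\ \|\vfi\|_1 .
\end{equation}

We need two facts about the product. The first describes its dependence on
$\h$.

\begin{Lemma}\label{smooth}
Let $\vfi,\psi\in\S$. Then $\vfi\diamond^\h\psi\in\S$ for every $\h\in I$. The
map $\h\mapsto\vfi\diamond^\h\psi$ is differentiable from $I$ to $L^1(X;\A)$,
and its derivative may be computed under the integral sign.
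\end{Lemma}

\begin{proof}
Let $F$ be the integrand in (\ref{product}), and $\pt F$ any of its derivatives
in $(\h,q,x)$. Then $\pt F$ is a finite sum of products of the following
factors:
\begin{itemize}
\item a derivative of $\vfi$ at $(q-\frac\h2(x-y);y)$ and a derivative of $\psi$
at $(q+\frac\h2y;x-y)$;
\item a polynomial in $(\h,x,y)$, and the phase $\gamma^\h_q$;
\item finitely many integrals over $\Delta$ of translates of derivatives of the
$B_{jk}$, weighted by polynomials in $(s,t)$.
\end{itemize}
The first two factors decrease rapidly in $y$ and in $x-y$ respectively, and the
others grow at most polynomially. Hence, for every $m$,
$$|\pt F|\le C_{\pt,m}\,(1+|x|)^{-m}(1+|y|)^{-m},\qquad
\text{uniformly in }\h\in I,\ q\in X .$$
As functions of $q$, the phase lies in $1+\A$, the polynomial is constant, and
the other factors lie in $\A$. So $\pt F$ is an $\A$-valued function of
$(\h,x,y)$, norm-continuous because the derivatives of the next order are
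bounded. We may therefore differentiate under the integral sign, and each
$\pt_\h^k(\vfi\diamond^\h\psi)$ belongs to $\S$, with bounds uniform in $\h$.
Taylor's formula in $\h$, with the remainder controlled by the case $k=2$, gives
differentiability in the norm $\|\cdot\|_1$.
\end{proof}

The second fact is that $\diamond^\h$ is a composition of integral kernels. For
$\h>0$ the operators below are the Schr\"odinger representations of \cite{MPR},
in the transversal gauge centered at $q$ and rescaled so as to make sense at
$\h=0$ too.

\begin{Lemma}\label{kernels}
Fix $\h\in I$ and $q\in X$. For $\vfi\in\S$ let $\pi^\h_q(\vfi)$ be the operator
in $L^2(X)$ with the continuous kernel
$$K_\vfi(a,b):=\vfi\big(q+\tfrac\h2(a+b);b-a\big)\,\gamma^\h_q(0,a,b).$$
Then, for $\vfi,\psi\in\S$,
\begin{gather}
|K_\vfi(a,b)|\le\|\vfi(b-a)\|_\A,\qquad
K_\vfi\big(-\tfrac x2,\tfrac x2\big)=\vfi(q;x),\label{K1}\\
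K_{\vfi^*}(a,b)=\overline{K_\vfi(b,a)},\qquad
K_{\vfi\diamond^\h\psi}(a,b)=\int_Xdc\;K_\vfi(a,c)K_\psi(c,b).\label{K2}
\end{gather}
Moreover, $\|\pi^\h_q(\vfi)\|\le\|\vfi\|_\h$.
\end{Lemma}

\begin{proof}
The first three formulas follow from the properties of $\gamma^\h_q$ listed
after (\ref{gamma}). For the fourth, evaluate (\ref{product}) at
$(q+\frac\h2(a+b);b-a)$ and substitute $y=c-a$. The result is
$$\int_Xdc\;\vfi\big(q+\tfrac\h2(a+c);c-a\big)\,
\psi\big(q+\tfrac\h2(c+b);b-c\big)\,\gamma^\h_q(a,c,b).$$
Now multiply by $\gamma^\h_q(0,a,b)$ and use (\ref{stokes}).

By (\ref{K1}) and Young's inequality, $\|\pi^\h_q(\vfi)\|\le\|\vfi\|_1$. By
(\ref{K2}) and density, $\pi^\h_q$ thus extends to a representation of
$(L^1(X;\A),\diamond^\h)$. It is one of those occurring in (\ref{norm}), which
gives the last assertion.
\end{proof}

\section{The main result}

The following statement comprises Theorems 4.2 and 4.4 of \cite{MP}.

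\begin{Theorem}[M\u antoiu--Purice]\label{main}
Let $B$ be a magnetic field with components in $\A^\infty$. The canonical maps
$\S_\bR\to\gC^\h_\bR$, $\h\in[0,1]$, are a strict deformation quantization of
$(\S_\bR,\diamond^0,\{\cdot,\cdot\}^B)$.

The transformation $\bF$ extends to an isomorphism from
$\A\otimes C_0(X^\star)$ onto $\gC^0$. Under this identification, the maps
$f\mapsto\bF f\in\gC^\h_\bR$ are a strict deformation quantization of
$\S(X^\star;\A^\infty)_\bR$, with the pointwise product and the bracket
$\{\cdot,\cdot\}_B$.
\end{Theorem}

Conditions (d) and (e) of Definition \ref{axioms} are already at hand. The space
$\S$ is dense in $L^1(X;\A)$, hence in $\gC^\h$ by (\ref{norm}); taking
self-adjoint parts gives (d). By Lemma \ref{smooth}, $\S$ is a subalgebra. If
$\vfi\in\S$ and $\|\vfi\|_\h=0$, then for each $q$ the continuous kernel of
$\pi^\h_q(\vfi)$ vanishes, and $\vfi=0$ by (\ref{K1}). This proves (e).

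Conditions (a), (b) and (c) occupy the next three sections. The identification
of $\gC^0$, which is classical, is recovered in Corollary \ref{zero}. Given this
identification, the second form of the theorem is the first one transported by
$\bF$.

\section{Rieffel's condition}

For $\vfi\in\S$, let $\vfi^n_\h\in\S$ be its $n$-th power for the product
$\diamond^\h$, and set
$$r_\h(\vfi):=\sup_{q\in X}\|\pi^\h_q(\vfi)\|\ \le\ \|\vfi\|_\h .$$

\begin{Proposition}\label{key}
Let $\vfi=\vfi^*\in\S_c$ be nonzero. There is a constant $C>0$ such that, for
all $\h\in I$ and $n\ge3$,
\begin{equation}\label{sandwich}
\|\vfi\|_\h^{\,n}\ \le\ \|\vfi^n_\h\|_1\ \le\ C\,n^N\,r_\h(\vfi)^{n-2}
\ \le\ C\,n^N\,\|\vfi\|_\h^{\,n-2}.
\end{equation}
\end{Proposition}

\begin{proof}
Since $\vfi$ is self-adjoint,
$\|\vfi\|_\h^{\,n}=\|\vfi^n_\h\|_\h\le\|\vfi^n_\h\|_1$. It remains to prove the
middle inequality. By (\ref{K1}) and (\ref{K2}), for all $q,x\in X$,
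$$\vfi^n_\h(q;x)=K_{\vfi^n_\h}\big(-\tfrac x2,\tfrac x2\big)
=\int_Xdc\;K_\vfi\big(-\tfrac x2,c\big)\,
\Big[\pi^\h_q(\vfi)^{n-2}K_\vfi\big(\cdot\,,\tfrac x2\big)\Big](c).$$
By (\ref{K1}), the functions $K_\vfi(-\frac x2,\cdot)$ and
$K_\vfi(\cdot\,,\frac x2)$ have $L^2$-norm at most
$M:=\big(\int_Xdy\,\|\vfi(y)\|_\A^2\big)^{1/2}$. The Cauchy--Schwarz inequality
gives
$$|\vfi^n_\h(q;x)|\le M^2\,r_\h(\vfi)^{n-2}.$$
Choose $R$ such that $\vfi(x)=0$ outside $[-R,R]^N$. By (\ref{product}),
$\vfi^n_\h(x)=0$ outside $[-nR,nR]^N$. Taking the supremum over $q$ and
integrating over this cube, we obtain the inequality with $C=(2R)^NM^2$.
\end{proof}

We can now verify condition (a). Let $\vfi$ be as in Proposition \ref{key}.
Since $(Cn^N)^{1/n}\to1$, the estimate (\ref{sandwich}) yields
\begin{equation}\label{infsup}
\|\vfi\|_\h=\inf_{n\ge3}\ \|\vfi^n_\h\|_1^{1/n}
=\sup_{n\ge3}\ \bigg(\frac{\|\vfi^n_\h\|_1}{C\,n^N}\bigg)^{1/(n-2)}.
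\end{equation}
For each $n$, the map $\h\mapsto\vfi^n_\h$ is continuous from $I$ to
$L^1(X;\A)$. This follows by induction from Lemma \ref{smooth} and
$$\|\vfi^{n+1}_\h-\vfi^{n+1}_{\h_0}\|_1\le
\|\vfi\|_1\,\|\vfi^n_\h-\vfi^n_{\h_0}\|_1
+\|\vfi\diamond^\h\vfi^n_{\h_0}-\vfi\diamond^{\h_0}\vfi^n_{\h_0}\|_1 .$$
So $\h\mapsto\|\vfi\|_\h$ is upper semicontinuous by the first formula in
(\ref{infsup}), and lower semicontinuous by the second. It is therefore
continuous on $I$.

Every self-adjoint element of $L^1(X;\A)$ is an $L^1$-limit of self-adjoint
elements of $\S_c$, and
$\big|\,\|\vfi\|_\h-\|\psi\|_\h\big|\le\|\vfi-\psi\|_1$ for all $\h$. Its norm
is thus a uniform limit of continuous functions of $\h$. This proves (a).

The same estimate also computes the norm.

\begin{Corollary}\label{zero}
One has $\|\vfi\|_\h=r_\h(\vfi)$ for all $\vfi\in\S$ and $\h\in I$. In
particular, $\bF$ extends to an isomorphism from $\A\otimes C_0(X^\star)$ onto
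$\gC^0$.
\end{Corollary}

\begin{proof}
For self-adjoint $\vfi\in\S_c$, take $n$-th roots in (\ref{sandwich}) and let
$n\to\infty$. Both sides of the equality are $C^*$-seminorms dominated by
$\|\cdot\|_1$. It therefore extends to $\S_\bR$ by density, and to $\S$ by the
$C^*$-identity. If $\vfi=\bF f$, then $\pi^0_q(\vfi)$ is the convolution
operator with kernel $\vfi(q;b-a)$, whose norm is $\sup_p|f(q,p)|$ by
Plancherel's theorem. Hence $\|\bF f\|_0=\sup_\Xi|f|$, and $\bF$ is an isometric
$^*$-isomorphism between dense subalgebras.
\end{proof}

\noindent{\bf Remark.} The norm of a non-self-adjoint $\vfi\in\S$ is continuous
in $\h$ as well. Indeed $\|\vfi\|_\h^2=\|\vfi^*\diamond^\h\vfi\|_\h$, the map
$\h\mapsto\vfi^*\diamond^\h\vfi$ is $L^1$-continuous, and we have shown that
$(\h,\psi)\mapsto\|\psi\|_\h$ is continuous on $I\times L^1(X;\A)_\bR$.

\section{Von Neumann's condition}

Let $\vfi,\psi\in\S_\bR$. By Lemma \ref{smooth}, both $\vfi\diamond^\h\psi$ and
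$\psi\diamond^\h\vfi$ converge in $L^1(X;\A)$ to
$\vfi\diamond^0\psi=\psi\diamond^0\vfi$ as $\h\to0$. So does their average.
Since $\|\cdot\|_\h\le\|\cdot\|_1$, condition (b) follows.

\section{Dirac's condition}

We compute the derivative in Lemma \ref{smooth} at $\h=0$. Put $z:=x-y$. The
area of $\Delta$ is $\frac12$ and $B_q(y,x)=B_q(y,z)$, so (\ref{gamma}) gives
$$\pt_\h\big|_{\h=0}\;\gamma^\h_q\big(-\tfrac x2,\,y-\tfrac x2,\,\tfrac x2\big)
=-\tfrac i2B_q(y,z).$$
The derivative at $\h=0$ of the integrand in (\ref{product}) is then
$$\tfrac12\Big[\vfi(q;y)\;y\cdot\nabla_q\psi(q;z)
-z\cdot\nabla_q\vfi(q;y)\;\psi(q;z)-iB_q(y,z)\,\vfi(q;y)\,\psi(q;z)\Big].$$
Comparing with (\ref{bracket}), we find
$$\vfi\diamond^\h\psi=\vfi\diamond^0\psi+\tfrac{i\h}2\{\vfi,\psi\}^B+o(\h)
\qquad\text{in }L^1(X;\A).$$
Exchange $\vfi$ and $\psi$ and subtract. As $\diamond^0$ is commutative and the
bracket is antisymmetric,
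$$\Big\|\frac1{i\h}\big(\vfi\diamond^\h\psi-\psi\diamond^\h\vfi\big)
-\{\vfi,\psi\}^B\Big\|_1\longrightarrow0\qquad(\h\to0).$$
By (\ref{norm}) this implies (c), and Theorem \ref{main} is proved.
\hfill$\square$

\begin{thebibliography}{MPR}

\bibitem[BLM]{BLM} F. Belmonte, M. Lein and M. M\u antoiu, {\it Magnetic twisted
actions on general abelian $C^*$-algebras}, arXiv:1006.3221.

\bibitem[Fl]{Fl} F. I. Flores, {\it Polynomial growth and functional calculus in
algebras of integrable cross-sections}, arXiv:2401.09730.

\bibitem[Hu1]{Hu1} A. Hulanicki, {\it On the spectral radius of hermitian
elements in group algebras}, Pacific J. Math. {\bf 18} (1966), 277--287.

\bibitem[Hu2]{Hu2} A. Hulanicki, {\it On the spectrum of convolution operators
on groups with polynomial growth}, Invent. Math. {\bf 17} (1972), 135--142.

\bibitem[La]{La} N. P. Landsman, {\it Mathematical Topics between Classical and
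Quantum Mechanics}, Springer, New York, 1998.

\bibitem[MP]{MP} M. M\u antoiu and R. Purice, {\it Strict deformation
quantization for a particle in a magnetic field}, J. Math. Phys. {\bf 46}
(2005), 052105. Theorem numbers refer to arXiv:math/0503049.

\bibitem[MPR]{MPR} M. M\u antoiu, R. Purice and S. Richard, {\it Twisted crossed
products and magnetic pseudodifferential operators}, arXiv:math-ph/0403016.

\bibitem[Ni]{Ni} M. Nilsen, {\it $C^*$-bundles and $C_0(X)$-algebras}, Indiana
Univ. Math. J. {\bf 45} (1996), 463--477.

\bibitem[PR]{PR} J. Packer and I. Raeburn, {\it Twisted crossed products of
$C^*$-algebras, II}, Math. Ann. {\bf 287} (1990), 595--612.

\bibitem[Ri1]{Ri1} M. A. Rieffel, {\it Continuous fields of $C^*$-algebras
coming from group cocycles and actions}, Math. Ann. {\bf 283} (1989), 631--643.

\bibitem[Ri2]{Ri2} M. A. Rieffel, {\it Deformation quantization for actions of
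$\bR^d$}, Mem. Amer. Math. Soc. {\bf 106} (1993), no. 506.

\bibitem[St]{St} T. Stoiber, {\it Spectral continuity for \'etale groupoids with
the rapid decay property}, arXiv:2509.24145.

\end{thebibliography}

\end{document}
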